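\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\addtokomafont{sectioning}{\rmfamily}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\lact}{\mathbin{\triangleright}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hil}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of exact solvability for the 2+1D models derived from crossed modules of semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, in full generality, of the theorem of Koppen, Faria Martins and Martin that the vertex, edge and plaquette projectors of the Hopf-algebraic higher Kitaev model commute. The two Hopf algebras in a crossed module of semisimple Hopf algebras are graded by a group, and each homogeneous component acts through a single automorphism. Parallel transport in the model is therefore group valued. The relations among vertex and edge operators are then checked as for 2-groups, and their relations with the plaquette operators follow from one antipode cancellation inside a trace.
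\end{abstract}

\noindent\textbf{Keywords:} Hopf crossed modules; group gradings; higher Kitaev model; commuting projectors.

\section{Introduction}

Kitaev's quantum double model \cite{Kitaev} assigns a Hamiltonian to a finite group and a cell decomposition $L$ of an oriented surface. It is exactly solvable because it is built from commuting projectors, one for each vertex and one for each plaquette. The group was replaced by a semisimple Hopf algebra in \cite{BMCA}; see also \cite{BK}. It was replaced by a crossed module of groups in \cite{BCKMM1,BCKMM2}, where plaquettes carry labels as well and a third family of projectors appears, indexed by the edges.

Koppen, Faria Martins and Martin \cite{KMM} combined the two extensions. Their \emph{Hopf-algebraic higher Kitaev model} starts from a crossed module $(A\xrightarrow{\partial}H,\lact)$ of semisimple Hopf algebras, in the sense of Majid \cite{Majid}. On the space $H^{\ot L^1}\ot A^{\ot L^2}$, each vertex gives an action of $H$, each edge an action of $A$, and each plaquette an action of $H^*$. The main theorem \cite[\S3.7]{KMM} says that the Haar integrals act by commuting projectors whenever $L$ is \emph{adequate}. It is Theorem~\ref{thm:main} below.

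The difficulty lies in the edge operators. These transport an element of $A$ to the base-points of two plaquettes, and comultiply every edge label on the way. The proof in \cite{KMM}, the only one we know of, shortens the transport paths by means of base-point shifts and edge orientation reversals. This requires seven compatibility statements \cite[\S3.5, \S5.2]{KMM}, after which the pairs of operators are treated by separate calculations \cite[\S5.3]{KMM}. It also uses two lemmas on permuting Sweedler indices, the Hopf algebra $A\rtimes H$, and a dual-basis computation showing that the Haar integral of $A$ is $H$-invariant \cite[\S\S2.4--2.6]{KMM}.

In this paper we replace these tools by one observation, Lemma~\ref{lem:grading}: both $H$ and $A$ are graded by the group $G$ of Hopf algebra automorphisms of $A$, and an element $h$ of degree $g$ acts on $A$ as $\eps(h)g$. This has three consequences.
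\begin{itemize}\setlength\itemsep{0em}
\item The degrees of the edge labels form an ordinary $G$-valued gauge field. Once this field is fixed, an edge operator merely multiplies three labels; see \eqref{eq:E}.
\item Edge operators can be compared with each other, and with vertex operators, one label at a time. No Sweedler index has to be moved.
\item Seen from a plaquette, vertex and edge operators have the same form. One cancellation shows that both kinds of projector commute with the plaquette projector, wherever the base-points lie.
\end{itemize}
The only results we quote are the standard facts in Theorem~\ref{thm:haar}. The argument also shows that, for adequate $L$, the operators at two distinct edges commute for all elements of $A$. For edges of a common plaquette, \cite{KMM} states this for cocommutative elements. We do not revisit the examples of \cite[\S4]{KMM}, or the question raised there of independence of the triangulation.

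\medskip
\noindent\textbf{Relation to earlier work.}
The algebra behind Lemma~\ref{lem:grading} is known. Cocentral quotients of cosemisimple Hopf algebras correspond to group gradings \cite{GN,CK}, and quantum symmetries of Hopf algebras are classical \cite{KSW,Ch}. The first step of its proof is a known property of the adjoint action; see for example \cite{GRR}. We include a direct proof, and our contribution is its use in the model. The convention that reversing an edge applies the antipode comes from \cite{BMCA,BK}, and the treatment of plaquettes by coactions from \cite{MV,HM}. For $A=\CC$, our cancellation is the usual one behind the Drinfeld double relations \cite{BMCA,BK}. The label-by-label comparisons follow the calculations for 2-groups in \cite{BCKMM1,BCKMM2}. The model and the notion of adequacy are those of \cite{KMM}.

\section{Semisimple Hopf algebras and Hopf crossed modules}

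All Hopf algebras are finite-dimensional over $\CC$. We write $\Delta(k)=k_{(1)}\ot k_{(2)}$, with the sum understood.

\subsection{Haar integrals}

\begin{theorem}[{See \cite[Chapters 10 and 16]{Radford}, \cite[Theorems 1.1 and 1.2]{BK}}]\label{thm:haar}
Let $K$ be a semisimple Hopf algebra. Then $K^*$ is semisimple and $S^2=\id$. There is a unique $\ell\in K$, the \emph{Haar integral}, with $\eps(\ell)=1$ and $k\ell=\ell k=\eps(k)\ell$ for all $k\in K$. It is \emph{cocommutative}: $\ell_{(1)}\ot\ell_{(2)}=\ell_{(2)}\ot\ell_{(1)}$.
\end{theorem}

The Haar integral is idempotent, and by uniqueness every Hopf algebra automorphism fixes it. The iterated coproducts of a cocommutative element are cyclically invariant, as one sees by comultiplying the second factor repeatedly. An element of $K^*$ is cocommutative exactly when it is a trace on $K$. Finally, $S^2=\id$ gives
\begin{equation}\label{eq:cancel}
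S(k_{(2)})\,k_{(1)}=\eps(k)1.
\end{equation}

\subsection{Hopf crossed modules and their gradings}

\begin{definition}[\cite{Majid}]
A \emph{crossed module of Hopf algebras} $(A\xrightarrow{\partial}H,\lact)$ is a Hopf algebra map $\partial\colon A\to H$ with a left action $\lact$ of $H$ on $A$, for which the product, unit, coproduct and counit of $A$ are $H$-linear, and such that for $h\in H$ and $a,b\in A$,
\begin{gather}
h_{(1)}\ot h_{(2)}\lact b=h_{(2)}\ot h_{(1)}\lact b,\label{eq:YD}\\
\partial(h\lact b)=h_{(1)}\,\partial(b)\,S(h_{(2)}),\qquad\qquad
\partial(a)\lact b=a_{(1)}\,b\,S(a_{(2)}).\label{eq:Pf}
\end{gather}
\end{definition}

Fix such a crossed module, with $A$ and $H$ semisimple. Let $G$ be the group of Hopf algebra automorphisms of $A$.

\begin{lemma}[Grading]\label{lem:grading}
Each of $K=H$ and $K=A$ is a direct sum of subcoalgebras, $K=\bigoplus_{g\in G}K_g$, with
\[
1\in K_{\id},\qquad K_gK_{g'}\subseteq K_{gg'},\qquad S(K_g)\subseteq K_{g^{-1}},\qquad \partial(A_g)\subseteq H_g.
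\]
Moreover, for $h\in H_g$, $a\in A_g$ and $b\in A$,
\begin{align}
h\lact b&=\eps(h)\,g(b),\label{eq:act}\\
h\,\partial(b)&=\partial(g(b))\,h,\label{eq:slideH}\\
a\,b&=g(b)\,a.\label{eq:slideA}
\end{align}
\end{lemma}

\begin{proof}
Let $A$ act on itself by $a\lact b:=\partial(a)\lact b$. We first check that this action also satisfies \eqref{eq:YD}. Applying $\Delta$ to the second relation in \eqref{eq:Pf} gives
\[
a_{(1)}b_{(1)}S(a_{(2)})\ot a_{(3)}\lact b_{(2)}=a_{(1)}b_{(1)}S(a_{(3)})\ot a_{(2)}\lact b_{(2)}.
\]
The map $a\ot b\mapsto ab\ot1$ has the convolution inverse $a\ot b\mapsto S(ab)\ot 1$, so the factor $a_{(1)}b_{(1)}$ can be cancelled. Applying $S\ot\id$ to what remains gives \eqref{eq:YD}.

Now let $K$ be $H$ or $A$. Say that a subcoalgebra \emph{acts through} a linear map $g\colon A\to A$ if its elements $k$ satisfy $k\lact b=\eps(k)g(b)$. The algebra $K^*$ is a product of matrix algebras. Dually, $K$ is a direct sum of subcoalgebras $C$ with $C^*$ a matrix algebra, and every subcoalgebra is a sum of some of these. By \eqref{eq:YD}, the functional $k\mapsto\xi(k\lact b)$ is central in $K^*$ for all $b\in A$ and $\xi\in A^*$. Its restriction to $C$ is therefore a multiple of $\eps$, the unit of $C^*$. Hence $C$ acts through a unique $g$, namely the action of any $k\in C$ with $\eps(k)=1$.

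This $g$ is a bialgebra map, because the structure maps of $A$ are $K$-linear. For $k\in C$ we also have
\[
S(k)\lact g(b)=S(k_{(1)})k_{(2)}\lact b=\eps(k)b.
\]
So $g$ is invertible, hence lies in $G$, and $S(C)$ acts through $g^{-1}$.

Let $K_g$ be the sum of those $C$ that act through $g$. It contains every subcoalgebra acting through $g$. The four inclusions follow, since $\CC1$, $K_gK_{g'}$, $S(K_g)$ and $\partial(A_g)$ are subcoalgebras acting through $\id$, $gg'$, $g^{-1}$ and $g$. Equation \eqref{eq:act} holds by construction. Equations \eqref{eq:slideH} and \eqref{eq:slideA} follow on rewriting \eqref{eq:Pf} as $h\,\partial(b)=\partial(h_{(1)}\lact b)\,h_{(2)}$ and $ab=(a_{(1)}\lact b)\,a_{(2)}$.
\end{proof}

Elements of $K_g$ are called \emph{homogeneous of degree $g$}. Since $K_g$ is a subcoalgebra, we may and always do take their Sweedler components in $K_g$. For the same reason, the homogeneous components of a cocommutative element are cocommutative.

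\section{The Hopf-algebraic higher Kitaev model and its commuting projectors}

\subsection{Cell decompositions and labellings}

Let $\Sigma$ be a compact oriented surface. A \emph{cell decomposition} $L$ divides $\Sigma$ into finitely many embedded closed polygons, the \emph{plaquettes}. There are no loops or multiple edges, and two plaquettes share at most one edge. The sets of vertices, edges and plaquettes are $L^0$, $L^1$ and $L^2$. Every edge comes with an orientation, and every plaquette $P$ with a vertex $v_P$, its \emph{base-point}.

A \emph{dart} is an edge $e$ or its reverse $\bar e$. The \emph{darts of $P$} are the darts $d_1,\dots,d_n$ met on going counterclockwise around $P$ from $v_P$. An edge $e$ of $P$ is either some $d_i$, with $P$ on its left, or some $\bar d_i$, with $P$ on its right. The \emph{access path} of $e$ in $P$ is
\[
d_1\cdots d_{i-1}\quad\text{if }e=d_i,\qquad\qquad \bar d_n\cdots\bar d_{i+1}\quad\text{if }e=\bar d_i.
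\]
It may be empty. It runs from $v_P$ to the starting vertex of $e$, and does not contain $e$.

\begin{definition}[{\cite[\S3.1]{KMM}}]
$L$ is \emph{adequate} if, for each plaquette, there is an $m$ with $0\le m\le n$ such that its edges are $d_1,\dots,d_m,\bar d_{m+1},\dots,\bar d_n$.
\end{definition}

The boundary of each plaquette then consists of two directed paths, $d_1\cdots d_m$ and $\bar d_n\cdots\bar d_{m+1}$, which we call its \emph{sides}. The access path of an edge is the part of its side that precedes it.

The state space is $\Hil_L=H^{\ot L^1}\ot A^{\ot L^2}$. A pure tensor $x$ has labels $x_e\in H$ and $x_P\in A$, and we put
\[
x_{\bar e}:=S(x_e),\qquad x_{\bar P}:=S(x_P).
\]
An \emph{oriented cell} is a dart or one of the symbols $P$, $\bar P$. As $S^2=\id$, we have $x_{\bar c}=S(x_c)$ for every oriented cell $c$, where $\bar{\bar c}=c$. For $k$ in $H$ or $A$, as appropriate, let $M_c^k$ be the operator
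\[
x_c\longmapsto k\,x_c,\qquad\text{equivalently}\qquad x_{\bar c}\longmapsto x_{\bar c}\,S(k).
\]
Each $M_c$ is a representation. The operators at distinct oriented cells commute, including those at $c$ and $\bar c$.

Lemma~\ref{lem:grading} gives a decomposition
\[
\Hil_L=\bigoplus_{\gamma\colon L^1\to G}\Hil_\gamma,\qquad \Hil_\gamma=\bigotimes_{e\in L^1}H_{\gamma(e)}\ot A^{\ot L^2}.
\]
Put $\gamma(\bar e)=\gamma(e)^{-1}$, so that in $\Hil_\gamma$ the label of any dart $d$ has degree $\gamma(d)$. The \emph{holonomy} of a path is the ordered product in $G$ of the degrees of its darts.

Definitions~\ref{def:V}, \ref{def:E} and \ref{def:F} below are those of \cite[\S\S3.2--3.4]{KMM}, written in this notation.

\subsection{Vertex operators}

\begin{definition}\label{def:V}
Let $c_1,\dots,c_r$ be the darts leaving a vertex $v$, listed counterclockwise from a chosen first one. Let $P_1,\dots,P_s$ be the plaquettes based at $v$. For $h\in H$, the operator $V_v^h$ is given by
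\[
x_{c_j}\longmapsto h_{(j)}x_{c_j}\quad(1\le j\le r),\qquad x_{P_j}\longmapsto h_{(r+j)}\lact x_{P_j}\quad(1\le j\le s).
\]
\end{definition}

Let $U_v^g$ apply $g\in G$ to the labels of $P_1,\dots,P_s$. By \eqref{eq:act},
\begin{equation}\label{eq:V}
V_v^h=M_{c_1}^{h_{(1)}}\cdots M_{c_r}^{h_{(r)}}\,U_v^g\qquad\text{for }h\in H_g.
\end{equation}
So the order of the $P_j$ is immaterial. If $h$ is cocommutative, so is the choice of the first dart.

\begin{lemma}\label{lem:V}
Each $h\mapsto V_v^h$ is a representation of $H$, and those at distinct vertices commute.
\end{lemma}

\begin{proof}
The definition is that of a tensor product of $H$-modules. Distinct vertices have no outgoing dart in common, and no plaquette is based at both.
\end{proof}

\subsection{Edge operators}

\begin{definition}\label{def:E}
Let $P$ and $Q$ be the plaquettes on the left and right of an edge $e$.\footnote{If $e$ lies in the boundary of $\Sigma$, the factor for the missing plaquette is replaced by the counit. The proofs are unaffected.} Apply $\Delta$ to the label of each edge on the access path of $e$ in $P$, and leave the first component on that edge. Let $\pi_P\in H$ be the ordered product of the second components, with $S$ applied for the edges traversed backwards. Define $\pi_Q$ likewise, with the roles of the two components exchanged. For $a\in A$, the operator $E_e^a$ does this and then makes the replacements
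\[
x_P\longmapsto(\pi_P\lact a_{(1)})\,x_P,\qquad x_Q\longmapsto x_Q\,\big(\pi_Q\lact S(a_{(2)})\big),\qquad x_e\longmapsto\partial(a_{(3)})\,x_e.
\]
\end{definition}

Fix $\gamma$, and let $p,q\in G$ be the holonomies of the two access paths. On $\Hil_\gamma$, the elements $\pi_P$ and $\pi_Q$ have degrees $p$ and $q$. By \eqref{eq:act} they act as $\eps(\pi_P)p$ and $\eps(\pi_Q)q$, and these counits restore the labels along the paths. Thus
\begin{equation}\label{eq:E}
E_e^a=M_P^{p(a_{(1)})}\,M_{\bar Q}^{q(a_{(2)})}\,M_e^{\partial(a_{(3)})}\qquad\text{on }\Hil_\gamma.
\end{equation}
If $a\in A_g$, this operator changes $\gamma(e)$ to $g\gamma(e)$ and preserves the degrees of the other edges.

\begin{lemma}\label{lem:E}
Each $a\mapsto E_e^a$ is a representation of $A$. If $L$ is adequate, those at distinct edges commute.
\end{lemma}

\begin{proof}
Fix the degrees of all edges other than $e$. The resulting subspace is preserved by every $E_e^a$, and $p$ and $q$ are constant on it. There \eqref{eq:E} is a tensor product of three representations of $A$. This proves the first claim.

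Let $e\ne f$, let $a\in A_g$, and let $b\in A$ be homogeneous. Expand $E_e^aE_f^b$ and $E_f^bE_e^a$ on $\Hil_\gamma$ by \eqref{eq:E}, and compare corresponding terms label by label. They can differ only at a plaquette $P$ containing both $e$ and $f$.

If $e$ and $f$ lie on different sides of $P$, neither is on the access path of the other. One operator acts through $M_P$ and the other through $M_{\bar P}$, so the order does not matter.

Suppose they lie on the same side, say with $e$ first. Both operators then act through $M_c$ for the same $c\in\{P,\bar P\}$. The access paths have holonomies $p$ and $pr$, where $r$ is the holonomy of a path beginning with $e$. The operator $E_f^b$ preserves $p$, while $E_e^a$ changes $pr$ to $pgr$. Let $a'$ and $b'$ be the Sweedler components used at $P$. The two composites multiply $x_c$ on the left by
\[
p(a')\cdot pr(b')=p\big(a'\cdot r(b')\big)\qquad\text{and}\qquad pgr(b')\cdot p(a')=p\big(gr(b')\cdot a'\big).
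\]
These are equal by \eqref{eq:slideA}.
\end{proof}

This is the only use of adequacy.

\subsection{Plaquette operators}

\begin{definition}\label{def:F}
Let $d_1,\dots,d_n$ be the darts of a plaquette $P$. Given a pure tensor $x$, \emph{split} the oriented cells $d_1,\dots,d_n,\bar P$ by writing
\[
\Delta(x_{d_i})=x'_{d_i}\ot y_i,\qquad \Delta(x_{\bar P})=x'_{\bar P}\ot z,
\]
with sums understood. Let $x'$ have these first components as labels and agree with $x$ elsewhere. For $\varphi\in H^*$, put
\[
F_P^\varphi(x)=\varphi(w)\,x',\qquad\text{where } w=y_1\cdots y_n\,\partial(z).
\]
\end{definition}

If $x\in\Hil_\gamma$, then $x'\in\Hil_\gamma$ and $y_i$ has degree $\gamma(d_i)$. In particular, $F_P^\varphi$ preserves $\Hil_\gamma$.

\begin{lemma}\label{lem:F}
Each $\varphi\mapsto F_P^\varphi$ is a representation of $H^*$, and those at distinct plaquettes commute.
\end{lemma}

\begin{proof}
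The map $x\mapsto x'\ot w$ is a tensor product of right $H$-coactions, so it defines a left action of $H^*$. Suppose two plaquettes share an edge $e$, with label $k$. One of them splits $e$ and the other splits $\bar e$. In either order, the former receives $k_{(3)}$, the latter receives $S(k_{(1)})$, and $k_{(2)}$ stays on the edge.
\end{proof}

\subsection{Commutation relations between the three families}

\begin{proposition}\label{prop:mixed}
Let $v\in L^0$, $e\in L^1$ and $P\in L^2$.
\begin{enumerate}\setlength\itemsep{0em}
\item Let $h\in H_g$ and $a\in A$. If $e$ starts at $v$, then $V_v^hE_e^a=E_e^{g(a)}V_v^h$. Otherwise $V_v^hE_e^a=E_e^aV_v^h$.
\item If $\varphi\in H^*$, $h\in H$ and $a\in A$ are cocommutative, then $F_P^\varphi$ commutes with $V_v^h$ and with $E_e^a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $g_v=g$, and $g_u=\id$ for every other vertex $u$. By \eqref{eq:V}, the operator $V_v^h$ performs a gauge transformation on $\gamma$: the holonomy $p$ of a path from $u$ to $u'$ becomes $g_u\,p\,g_{u'}^{-1}$. Let $s$ be the starting vertex of $e$. We compare $V_v^hE_e^a$ with $E_e^{g_s(a)}V_v^h$ label by label, writing $h'$ and $a'$ for the Sweedler components involved.

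Let $c$ be either of the oriented plaquettes in \eqref{eq:E}, with base-point $u$ and access holonomy $p$. The two composites give it the labels
\[
g_u\big(p(a')\cdot x_c\big)\qquad\text{and}\qquad (g_u\,p\,g_s^{-1})(g_s(a'))\cdot g_u(x_c),
\]
which are equal. If $s=v$, they give $e$ the labels $h'\partial(a')x_e$ and $\partial(g(a'))h'x_e$, which are equal by \eqref{eq:slideH}. If $s\neq v$, then $V_v^h$ multiplies $x_e$ on the right or not at all, so the labels of $e$ agree again. All other labels are affected by $V_v^h$ alone.

\medskip
(2) Let $B$ be $V_v^k$ or $E_e^k$, with $k$ cocommutative. We may assume that $k$ is homogeneous, of degree $g$, and evaluate on a pure tensor $x\in\Hil_\gamma$. Since $F_P^\varphi$ preserves $\Hil_\gamma$, the same formula \eqref{eq:V} or \eqref{eq:E} gives $B$ in both composites. If $v$, respectively $e$, is not on the boundary of $P$, this formula involves no label split by $F_P^\varphi$, and we are done.

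Otherwise, cyclic invariance of the coproducts of $k$ lets us write
\begin{equation}\label{eq:B}
B=M_c^{\alpha(k_{(1)})}\,M_{\bar t}^{\beta(k_{(2)})}\,N^{k_{(3)}},
\end{equation}
where $c$ and $t$ are two of the split cells, $\alpha$ and $\beta$ are Hopf algebra maps, and $N$ collects the remaining factors. The data are as follows, with $p$ the holonomy of the access path of $e$ in $P$:
\[
\begin{array}{cl|cc|cc}
&&c&\alpha&t&\beta\\\hline
\text{(i)}&d_i\text{ starts at }v,\ i>1&d_i&\id&d_{i-1}&\id\\
\text{(ii)}&v=v_P&d_1&\id&d_n&\id\\
\text{(iii)}&e=d_i&d_i&\partial&\bar P&p\\
\text{(iv)}&e=\bar d_i&\bar P&p&d_i&\partial
\end{array}
\]
For (i) and (ii), note that turning counterclockwise about $v$ from $c$ sweeps through $P$ and arrives at $\bar t$. Rows (iii) and (iv) are the two cyclic rotations of \eqref{eq:E}. The factor $N$ affects no split label, except that in (ii) it applies $g$ to $x_{\bar P}$, and hence to both of its components.

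The first two factors of \eqref{eq:B} produce the labels $\alpha(k_{(1)})x_c$ and $x_t\,\beta(Sk_{(2)})$. Splitting these, and recalling that $S$ reverses the coproduct, we get
\begin{equation}\label{eq:FB}
F_P^\varphi Bx=\varphi(\tilde w)\;M_c^{\alpha(k_{(1)})}\,M_{\bar t}^{\beta(k_{(4)})}\,N^{k_{(5)}}\,x'.
\end{equation}
Here $\tilde w$ is obtained from $w$ by multiplying the letter split from $c$ on the left by $\alpha(k_{(2)})$, and the letter split from $t$ on the right by $\beta(Sk_{(3)})$. In (ii), $z$ is also replaced by $g(z)$. So $\tilde w$ is
\begin{align*}
\text{(i)}\quad&y_1\cdots y_{i-1}\,S(k_{(3)})k_{(2)}\,y_i\cdots y_n\,\partial(z),\\
\text{(ii)}\quad&k_{(2)}\,y_1\cdots y_n\,S(k_{(3)})\,\partial(g(z))=k_{(2)}\,w\,S(k_{(3)}),\\
\text{(iii)}\quad&y_1\cdots y_{i-1}\,\partial(k_{(2)})\,y_i\cdots y_n\,\partial(z)\,\partial p(Sk_{(3)})=\partial p(k_{(2)})\,w\,\partial p(Sk_{(3)}),\\
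\text{(iv)}\quad&y_1\cdots y_i\,\partial(Sk_{(3)})\,y_{i+1}\cdots y_n\,\partial p(k_{(2)})\,\partial(z)=y_1\cdots y_i\,\partial\big(S(k_{(3)})k_{(2)}\big)\,y_{i+1}\cdots y_n\,\partial(z).
\end{align*}
Each equality is one use of \eqref{eq:slideH}, for the elements $S(k_{(3)})$, $y_1\cdots y_{i-1}$ and $y_{i+1}\cdots y_n$ respectively. Their degrees are $g^{-1}$, $p$ and $p^{-1}$.

In every case $\tilde w$ is, up to cyclic rotation, the word $w$ with the image of $S(k_{(3)})k_{(2)}$ under an algebra map inserted. As $\varphi$ is a trace, \eqref{eq:cancel} removes these two components from \eqref{eq:FB}. What remains is $\varphi(w)Bx'=BF_P^\varphi x$.
\end{proof}

\subsection{The Hamiltonian and its ground-state space}

Let $\ell\in H$, $\Lambda\in A$ and $\lambda\in H^*$ be the Haar integrals, and put
\[
V_v=V_v^\ell,\qquad E_e=E_e^\Lambda,\qquad F_P=F_P^\lambda.
\]

\begin{theorem}[{Koppen, Faria Martins and Martin \cite[\S3.7]{KMM}}]\label{thm:main}
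For every crossed module of finite-dimensional semisimple complex Hopf algebras, and every adequate cell decomposition $L$ of a compact oriented surface, the operators $V_v$, $E_e$ and $F_P$ are pairwise commuting projectors on $\Hil_L$. The Hamiltonian
\[
\mathsf H=\sum_{v\in L^0}(1-V_v)+\sum_{e\in L^1}(1-E_e)+\sum_{P\in L^2}(1-F_P)
\]
is diagonalisable with lowest eigenvalue $0$, and its ground-state space is
\[
\ker\mathsf H=\im\Big(\prod_vV_v\prod_eE_e\prod_PF_P\Big)
=\{x\in\Hil_L\mid V_vx=E_ex=F_Px=x\text{ for all }v,e,P\}.
\]
\end{theorem}

\begin{proof}
Haar integrals are idempotent, so by Lemmas~\ref{lem:V}, \ref{lem:E} and \ref{lem:F} each of the three families consists of commuting projectors. Every $g\in G$ fixes $\Lambda$. Hence Proposition~\ref{prop:mixed}(1), applied to the homogeneous components of $\ell$, shows that $V_v$ commutes with $E_e$. Haar integrals are cocommutative, so $F_P$ commutes with both by Proposition~\ref{prop:mixed}(2).

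Choose a common eigenbasis of the projectors. On a basis vector, $\mathsf H$ is multiplication by the number of projectors that annihilate it. This gives diagonalisability, non-negativity of the eigenvalues, and both descriptions of $\ker\mathsf H$.

It remains to see that $\ker\mathsf H\ne0$. Let $\mathbf 1\in\Hil_L$ have every label equal to $1$, and let $\eps_L\colon\Hil_L\to\CC$ be the tensor product of the counits. Then $F_P\mathbf 1=\lambda(1)\mathbf 1=\mathbf 1$, and \eqref{eq:V} and \eqref{eq:E} give $\eps_LV_v=\eps_LE_e=\eps_L$. So $\eps_L$ takes the value $1$ on the ground state $\prod_vV_v\prod_eE_e\prod_PF_P\,\mathbf 1$.
\end{proof}

\end{document}
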